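\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\FP}{\operatorname{FP}}

\title{Configuration-free sets in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the multidimensional Szemer\'edi Theorem holds with polynomially many common differences in every finite group. This gives counting and sparse random versions of the theorem at polynomially small densities, with no structural hypothesis on the group. In particular, it covers Solymosi's configuration, which was left open by Ru\'e, Serra and Vena. For direct powers of any finite group, and for iterated split extensions by abelian groups, we obtain a positive proportion of all configurations and the order of the threshold. For finite simple groups and unitriangular groups we determine the exponent of the threshold.
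\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Szemer\'edi's Theorem remains true inside very sparse random sets of integers. This was shown for three-term progressions by Kohayakawa, {\L}uczak and R\"odl \cite{KLR}, and in general by Conlon and Gowers \cite{CG} and by Schacht \cite{Sch}. The container method of Balogh, Morris and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST} derives such results, together with bounds on the number of progression-free sets, from a supersaturation statement like that of Varnavides \cite{Var}. Recent developments on the counting side can be found in Morris, Ortega and Ru\'e \cite{MOR}.

Ru\'e, Serra and Vena \cite{RSV} carried this programme over to groups. Their standing hypothesis, the \emph{V-property}, asks that every dense set contain a positive proportion of all the configurations. Removal lemmas supply it for invariant linear configurations in abelian groups and for certain equations in non-abelian groups. As an example which escapes their method, they point in \cite[Section~7]{RSV} to a configuration of Solymosi \cite{Sol13,Sol15}, for which the V-property is not known. After a change of variables, their example is the \emph{na\"ive corner}
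\[
(x,y),\ (gx,y),\ (x,gy)
\]
in $G\times G$. Austin \cite{Aus} asked whether dense sets contain a positive proportion of these, uniformly in $G$.

A positive proportion of na\"ive corners is known in abelian groups, in sufficiently quasirandom groups \cite{Aus}, and for stable sets \cite{MPW}. For the corners $(x,y),(gx,y),(gx,gy)$ it is known in all finite groups \cite{BMZ,Sol13}. For a general configuration in a general group, the available argument \cite[Theorem~A]{Aus} works in the cosets of one large abelian subgroup. By a theorem of Pyber \cite{Pyb}, this yields $\exp(c\sqrt{\log|G|})$ common differences, and by examples of Ol'shanskii \cite{Ols} there may be no substantially larger abelian subgroup. (For progressions, Sabatini \cite{Sab} has recently studied the extremal problem by passing to nilpotent groups instead.) So few differences say nothing about random sets of density $|G|^{-c}$.

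Our main result gives polynomially many differences in every finite group. For $g\in G$ and $u\in\Z^d$ write $g^u=(g^{u_1},\dots,g^{u_d})\in G^d$. Given a finite set $F\subset\Z^d$, the \emph{$F$-configuration} with base $x\in G^d$ and difference $g\in G$ is the tuple $(g^ux)_{u\in F}$. Examples are the progressions $x,gx,\dots,g^{k-1}x$, and the na\"ive corners and cubes of every dimension.

\begin{theorem}[Supersaturation in all finite groups, Theorem~\ref{t.main}]\label{t.intro1}
For every $k\ge3$ and $\delta>0$ there are $c,\gamma>0$ with the following property. Every finite group $G$ has a subset $D$ with $|D|\ge\gamma|G|^c$ such that, for every $d$, every $F\subset\Z^d$ with $|F|=k$ and every $X\subset G^d$ with $|X|\ge\delta|G|^d$,
\[
\bigl|\{(x,g)\in G^d\times D:\ g^ux\in X\text{ for all }u\in F\}\bigr|\ \ge\ \gamma\,|D|\,|G|^d .
\]
\end{theorem}

For the applications we want configurations with distinct entries. We say that $G$ is \emph{admissible} for $F$ if, for all distinct $u,u'\in F$, the greatest common divisor of the coordinates of $u-u'$ is coprime to $|G|$. For $k$-term progressions this is the usual condition $\gcd(|G|,(k-1)!)=1$. For corners, cubes and Solymosi's configuration, \emph{every} finite group is admissible. A set is \emph{$F$-free} if it contains no $F$-configuration with difference $g\ne1$. A set $Y$ is \emph{$(\delta,F)$-stable} if it has no $F$-free subset with at least $\delta|Y|$ elements.

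\begin{theorem}[Counting and random versions, Corollary~\ref{c.all}]\label{t.intro2}
For every $k\ge3$ and $0<\delta<1$ there is $c>0$ such that the following holds. Let $F\subset\Z^d$ have $k$ elements, and let $G$ be a sufficiently large finite group which is admissible for $F$.
\begin{enumerate}
\item[(i)] For every $t\ge|G|^{d-c}$, the number of $F$-free subsets of $G^d$ of size $t$ is at most $\binom{\lfloor\delta|G|^d\rfloor}{t}$.
\item[(ii)] If $p\ge|G|^{-c}$, then the binomial random set $[G^d]_p$ is $(\delta,F)$-stable with probability tending to $1$ as $|G|\to\infty$.
\end{enumerate}
\end{theorem}

For a wide class of groups we can take $D=G$.

\begin{theorem}[The V-property, Theorem~\ref{t.V}]\label{t.intro3}
Let $G=A_1\cdots A_sH$, where $H$ is a direct product of any number of groups of order at most $s$, and each $A_i$ is an abelian subgroup normalized by $A_{i+1},\dots,A_s$ and $H$. Then Theorem~\ref{t.intro1} holds with $D=G$ and $\gamma=\gamma(k,\delta,s)$. For admissible groups of this form, with $s$ fixed, the threshold for $(\delta,F)$-stability has order $|G|^{-1/(k-1)}$.
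\end{theorem}

We also show that the threshold is $|G|^{-1/(k-1)+o(1)}$ for admissible finite simple groups and unitriangular groups (Theorem~\ref{t.exponent}). These results fall short of a complete answer to the question of \cite{Aus,RSV}. For general groups we do not obtain a positive proportion, and the exponent $c$ in Theorem~\ref{t.intro1} depends on $\delta$.

There are two ingredients. The first replaces one large abelian subgroup by polynomially many short commuting sequences. The IP Szemer\'edi Theorem of Furstenberg and Katznelson \cite{FK85}, which we derive in the usual way from the density Hales--Jewett Theorem, finds a popular difference among the subproducts of each sequence. We show that no small set can meet all these sets of subproducts. For this we use a theorem of Frobenius, and a descent through centralizers modelled on the classical construction of abelian subgroups of $p$-groups. The second ingredient is that a popular difference $h$ can be spread over a coset $Ah$, for any abelian subgroup $A$ normalized by $h$. This rests on Vena's removal lemma for homomorphisms \cite{Vena}. Since $A$ may depend on $h$, the step can be iterated in groups with no abelian normal subgroup. The passage from supersaturation to counting and to random sets follows \cite{BMS,RSV}.

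Section~\ref{s.prelim} states the results we quote and Section~\ref{s.systems} fixes the terminology. Section~\ref{s.main} develops the two ingredients and the counting theorem. Random sets are treated in Section~\ref{s.random} and particular families of groups in Section~\ref{s.examples}. Section~\ref{s.further} describes the limits of the method.

\section{Preliminaries}\label{s.prelim}

For a $k$-uniform hypergraph $\mathcal H$, let $v(\mathcal H)$ and $e(\mathcal H)$ be its numbers of vertices and edges. Let $\Delta_\ell(\mathcal H)$ be the largest number of edges containing a given set of $\ell$ vertices. We use the following case of the container theorem.

\begin{theorem}[Balogh, Morris, Samotij, Theorem~2.2 in \cite{BMS}]\label{t.containers}
For every $k$ and all positive $K,\varepsilon,\delta$ there is $C_0$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph with $e(\mathcal H)>0$ in which every set of at least $\delta v(\mathcal H)$ vertices contains at least $\varepsilon e(\mathcal H)$ edges. Let $\tau\in(0,1)$ satisfy
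\[
\Delta_\ell(\mathcal H)\le K\tau^{\ell-1}\frac{e(\mathcal H)}{v(\mathcal H)}\qquad(1\le\ell\le k).
\]
Then one can assign to each vertex set $T$ a set $f(T)$ of fewer than $\delta v(\mathcal H)$ vertices so that every independent set $I$ has a subset $T$ with $|T|\le C_0\tau v(\mathcal H)$ and $I\setminus T\subset f(T)$.
\end{theorem}

A \emph{combinatorial line} in $F^m$ is obtained by choosing a nonempty set $\alpha\subset[1,m]$, fixing the letters outside $\alpha$, and placing the same letter $u$ in all positions of $\alpha$, with $u$ ranging over $F$. If $|F|=k$, there are fewer than $(k+1)^m$ lines.

\begin{theorem}[Furstenberg, Katznelson \cite{FK91}]\label{t.dhj}
For every $k$ and $\delta>0$ there is $m=m(k,\delta)$ such that, if $|F|=k$, every subset of $F^m$ of density at least $\delta$ contains a combinatorial line.
\end{theorem}

\begin{theorem}[Vena \cite{Vena}; Lemma~6.3 in \cite{RSV}]\label{t.hom}
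For every $k$ and $\varepsilon>0$ there is $\gamma_0(k,\varepsilon)>0$ with the following property. Let $B$ be a finite abelian group, and let $S$ be a subgroup of $B^k$ containing the constant tuples. If $Y\subset B$ and $|Y|\ge\varepsilon|B|$, then $|S\cap Y^k|\ge\gamma_0(k,\varepsilon)|S|$.
\end{theorem}

In \cite{RSV} this is stated for kernels of endomorphisms of $B^k$. Every subgroup $S$ is such a kernel, because $B^k/S$ embeds in $B^k$.

Finally, let $w_q(G)=|\{h^q:h\in G\}|$ be the number of $q$-th powers in $G$.

\begin{theorem}[Frobenius, see \cite{IR}]\label{t.frob}
If $n$ divides $|G|$, then $n$ divides the number of solutions of $h^n=1$ in $G$.
\end{theorem}

\begin{theorem}[Larsen \cite{Lar}]\label{t.larsen}
For every $q\ge1$ and $\varepsilon>0$, every sufficiently large non-abelian finite simple group $G$ satisfies $w_q(G)\ge|G|^{1-\varepsilon}$.
\end{theorem}

\section{Systems of configurations}\label{s.systems}

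Throughout, $k\ge3$ is fixed, $F\subset\Z^d$ has $k$ elements, $G$ is a finite group and $N=|G|^d$. For $X\subset G^d$ and $g\in G$ put
\[
X_g=\{x\in G^d:\ g^ux\in X\text{ for all }u\in F\},\qquad \rho_X(g)=|X_g|/N.
\]

\begin{definition}[Varnavides set]\label{d.var}
A nonempty set $D\subset G$ is \emph{$(\delta,\gamma)$-Varnavides} if
\[
\sum_{g\in D}\rho_X(g)\ge\gamma|D|
\]
for every $d$, every $F\subset\Z^d$ with $k$ elements and every $X\subset G^d$ with $|X|\ge\delta N$.
\end{definition}

The V-property of \cite{RSV} corresponds to $D=G$. The next lemma is the only place where admissibility is used directly.

\begin{lemma}\label{l.two}
If $G$ is admissible for $F$, then the entries of an $F$-configuration in any two given positions determine its base and its difference. In particular, the entries are pairwise distinct when $g\ne1$.
\end{lemma}

\begin{proof}
The entries in positions $u\ne u'$ determine $(g^ux)(g^{u'}x)^{-1}=g^{u-u'}$. By B\'ezout's identity they determine $g^j$, where $j$ is the greatest common divisor of the coordinates of $u-u'$. As $j$ is coprime to $|G|$, they determine $g$, and then $x$. If the two entries are equal, then $g=1$.
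\end{proof}

\begin{remark}\label{r.solymosi}
Solymosi's configuration in $G\times G$ consists of the points $(a,b)$, $(a,c)$, $(e,c)$, $(e,f)$ with $ab=ec$ and $ac=ef$. Apply the bijection $(v,w)\mapsto(v,vw)$, and put $x=a$, $y=ac$ and $g=ea^{-1}$. The four points become
\[
(x,gy),\quad(x,y),\quad(gx,gy),\quad(gx,y),
\]
which is the case $F=\{0,1\}^2$. The version in \cite[Section~7]{RSV} omits the point $(e,c)$, and is the na\"ive corner. Every finite group is admissible for every $F\subset\{0,1\}^d$.
\end{remark}

\section{Main tools and proofs}\label{s.main}

\subsection{Commuting sequences}

A \emph{commuting sequence} is a sequence $g_1,\dots,g_m$ of pairwise commuting elements of $G$, with repetitions allowed. For $\alpha\subset[1,m]$ let $g_\alpha=\prod_{i\in\alpha}g_i$, and put
\[
\FP(g_1,\dots,g_m)=\{g_\alpha:\ \alpha\ne\emptyset\}.
\]
A set $S\subset G$ is \emph{$m$-blocking} if it meets $\FP(g_1,\dots,g_m)$ for every commuting sequence of length $m$. Such a set contains $1$. Let $\kappa_m(G)$ be the least size of an $m$-blocking set. Intersecting a blocking set with a subgroup shows that $\kappa_m(P)\le\kappa_m(G)$ whenever $P\le G$.

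\begin{proposition}\label{p.block}
Let $0<\delta\le1$, let $m=m(k,\delta/2)$ be given by Theorem~\ref{t.dhj}, and let $\gamma=\frac\delta2(2k+2)^{-m}$. Every finite group $G$ has a $(\delta,\gamma)$-Varnavides set $D$ with $|D|\ge\kappa_m(G)$.
\end{proposition}

\begin{proof}
Take a maximal family of pairwise disjoint sets of the form $\FP(g_1,\dots,g_m)$, each coming from a commuting sequence, and let $D$ be its union. By maximality $D$ is $m$-blocking, so $|D|\ge\kappa_m(G)$. Each member of the family has at most $2^m$ elements. Given $F$ and $X$ with $|X|\ge\delta N$, it is therefore enough to find in each member an element $g$ with
\begin{equation}\label{e.popular}
\rho_X(g)\ge\frac\delta2\,(k+1)^{-m}.
\end{equation}

Fix a commuting sequence $g_1,\dots,g_m$. For a word $w=(w_1,\dots,w_m)\in F^m$ put $\phi(w)=g_1^{w_1}\cdots g_m^{w_m}\in G^d$. Choose $x\in G^d$ uniformly and let
\[
W_x=\{w\in F^m:\ \phi(w)x\in X\}.
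\]
The expected density of $W_x$ is at least $\delta$. Hence, with probability at least $\delta/2$, the set $W_x$ has density at least $\delta/2$ and so contains a line. It follows that some fixed line lies in $W_x$ with probability at least $\frac\delta2(k+1)^{-m}$.

Let $\alpha$ be the set of variable positions of this line. Since the $g_i$ commute, there is $z\in G^d$ such that $\phi$ maps the word of the line with variable letter $u$ to $(g_\alpha)^uz$. The line thus lies in $W_x$ exactly when $zx\in X_{g_\alpha}$. As $zx$ is uniform in $G^d$, the element $g=g_\alpha$ satisfies \eqref{e.popular}.
\end{proof}

We now bound $\kappa_m(G)$ from below, treating the large and the small prime divisors of $|G|$ separately.

\begin{lemma}\label{l.powers}
Let $n$ be the largest divisor of $|G|$ coprime to $m!$. Then
\[
n\le w_{m!}(G)\le m\,\kappa_m(G).
\]
\end{lemma}

\begin{proof}
Put $q=m!$. By Theorem~\ref{t.frob}, the equation $h^n=1$ has at least $n$ solutions. Each of them is a $q$-th power, because $\gcd(q,n)=1$. This proves the first inequality.

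Let $R\subset G$ consist of exactly one $q$-th root of each $q$-th power. For $1\le j\le m$ the map $h\mapsto h^j$ is injective on $R$, since $j$ divides $q$. An $m$-blocking set $S$ meets $\FP(h,\dots,h)=\{h,h^2,\dots,h^m\}$ for every $h\in R$. Hence $w_q(G)=|R|\le m|S|$.
\end{proof}

\begin{lemma}\label{l.pgroup}
If $P$ is a finite $p$-group, then $|P|\le2^{\binom m2}\kappa_m(P)^m$.
\end{lemma}

\begin{proof}
Let $S\subset P$ be $m$-blocking, put $b_i=2^i|S|$, and suppose that $|P|>b_0\cdots b_{m-1}$. For $i=0,\dots,m$ we construct a commuting sequence $g_1,\dots,g_i$ such that $\FP(g_1,\dots,g_i)$ avoids $S$ and the centralizer $P_i=C_P(g_1,\dots,g_i)$ satisfies
\[
|P_i|>b_i\cdots b_{m-1}.
\]
The case $i=m$ contradicts the choice of $S$. For $i=0$ we take the empty sequence and $P_0=P$.

Suppose the sequence has been constructed for some $i<m$. Then $|P_i|>b_i$. A finite $p$-group has a normal subgroup of every order dividing its own. So we can choose a normal subgroup $M$ of $P_i$ whose order is the least power of $p$ exceeding $b_i$. The set
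\[
T=\{sg_\alpha^{-1}:\ s\in S,\ \alpha\subset[1,i]\}
\]
contains $1$ and has at most $b_i$ elements. Pick $g_{i+1}\in M\setminus T$. It commutes with $g_1,\dots,g_i$, and $g_{i+1}g_\alpha\notin S$ for every $\alpha\subset[1,i]$, including $\alpha=\emptyset$. Thus $\FP(g_1,\dots,g_{i+1})$ avoids $S$.

The conjugacy class of $g_{i+1}$ in $P_i$ is contained in $M\setminus\{1\}$, and its size is a power of $p$. Therefore
\[
|P_i:P_{i+1}|\le|M|/p\le b_i,
\]
which gives the required bound on $|P_{i+1}|$.
\end{proof}

\begin{theorem}[Supersaturation in all finite groups]\label{t.main}
Let $\delta$, $m$ and $\gamma$ be as in Proposition~\ref{p.block}. Every finite group $G$ has a $(\delta,\gamma)$-Varnavides set $D$ with
\[
|D|\ge2^{-m}|G|^{1/m^2}.
\]
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_m(G)$. By Lemma~\ref{l.pgroup}, every Sylow subgroup of $G$ has order at most $(2^m\kappa)^m$. There are at most $m-1$ primes up to $m$. By Lemma~\ref{l.powers}, the remaining primes contribute a factor of at most $m\kappa$ to $|G|$. Hence
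\[
|G|\le m\kappa\,(2^m\kappa)^{m(m-1)}\le(2^m\kappa)^{m^2},
\]
and Proposition~\ref{p.block} completes the proof.
\end{proof}

Since $\gamma\le2^{-m}$, this proves Theorem~\ref{t.intro1} with $c=1/m^2$.

\subsection{Abelian steps}

The second tool produces new popular differences from a given one.

\begin{lemma}\label{l.step}
Let $h\in G$ normalize an abelian subgroup $A$. If $\rho_X(h)\ge\varepsilon>0$, then
\[
\frac1{|A|}\sum_{a\in A}\rho_X(ah)\ \ge\ \psi(\varepsilon):=\frac\varepsilon2\,\gamma_0\Bigl(k,\frac\varepsilon2\Bigr).
\]
\end{lemma}

\begin{proof}
For $j\in\Z$ put $\theta_j(a)=h^{-j}(ah)^j$. For $j\ge0$ we have
\[
\theta_j(a)=\prod_{i=1}^jh^{-i}ah^i,\qquad \theta_{-j}(a)=h^j\theta_j(a)^{-1}h^{-j}.
\]
As $A$ is abelian and normalized by $h$, each $\theta_j$ is an endomorphism of $A$. For $u\in\Z^d$ we thus obtain a homomorphism $\theta_u=(\theta_{u_1},\dots,\theta_{u_d})\colon A\to A^d$ with
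\begin{equation}\label{e.theta}
(ah)^u=h^u\theta_u(a).
\end{equation}
The map $(a,v)\mapsto(\theta_u(a)v)_{u\in F}$ is a homomorphism from $A\times A^d$ to $(A^d)^k$. Its image $S$ contains the constant tuples, and a uniform pair $(a,v)$ gives a uniform element of $S$.

Choose $x\in G^d$, $a\in A$ and $v\in A^d$ uniformly and independently. The set $Y_x=\{y\in A^d:\ yx\in X_h\}$ has expected density $\rho_X(h)\ge\varepsilon$. So it has density at least $\varepsilon/2$ with probability at least $\varepsilon/2$. Apply Theorem~\ref{t.hom} to each such $Y_x$, with $B=A^d$. We find that, with probability at least $\psi(\varepsilon)$,
\[
\theta_u(a)vx\in X_h\quad\text{for all }u\in F.
\]
In that case \eqref{e.theta} gives $(ah)^uvx=h^u\theta_u(a)vx\in X$ for all $u\in F$, that is, $vx\in X_{ah}$. The lemma follows, because $vx$ is uniform in $G^d$ and independent of $a$.
\end{proof}

\begin{definition}\label{d.reach}
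A probability distribution on $G$ is \emph{$s$-reachable} if it is the law of $h_s$ in a random process of the following kind. Start with $h_0=1$. At step $i$, choose an abelian subgroup $B_i$ normalized by $h_{i-1}$; this choice may depend on the past and on additional randomness. Then choose $h_i$ uniformly in $B_ih_{i-1}$.
\end{definition}

Since $B_i$ may be trivial, an $s$-reachable distribution is also $(s+1)$-reachable.

\begin{proposition}\label{p.reach}
For every $s$ and $\delta>0$ there is $\gamma=\gamma(k,\delta,s)>0$ such that, if the uniform distribution on $D\subset G$ is $s$-reachable, then $D$ is $(\delta,\gamma)$-Varnavides.
\end{proposition}

\begin{proof}
If $|X|\ge\delta N$, then $\rho_X(h_0)\ge\delta$. Suppose that $\E\rho_X(h_{i-1})\ge\varepsilon$. Then $\rho_X(h_{i-1})\ge\varepsilon/2$ with probability at least $\varepsilon/2$. Conditioning on $h_{i-1}$ and $B_i$ and applying Lemma~\ref{l.step}, we get $\E\rho_X(h_i)\ge\frac\varepsilon2\psi(\frac\varepsilon2)$. The claim follows after $s$ steps.
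\end{proof}

\subsection{Counting free sets}

The following argument is that of \cite[Lemma~4.2]{BMS} and \cite[Theorem~4.1]{RSV}, applied only to the configurations with difference in $D$.

\begin{theorem}\label{t.count}
For all $\beta,\gamma\in(0,1)$ there is $C=C(k,\beta,\gamma)$ with the following property. Let $G$ be admissible for $F$, and let $D\subset G$ be $(\beta/2,\gamma)$-Varnavides with $|D|\ge2/\gamma$. For every $t\ge CN|D|^{-1/(k-1)}$, the number of $F$-free subsets of $G^d$ of size $t$ is at most
\[
\binom{\lfloor\beta N\rfloor}{t}.
\]
\end{theorem}

\begin{proof}
Put $\delta=\beta/2$ and $\tau=|D|^{-1/(k-1)}$. Let $\mathcal H$ have vertex set $G^d$ and edges $\{g^ux:u\in F\}$, for $x\in G^d$ and $g\in D\setminus\{1\}$. Every $F$-free set is independent in $\mathcal H$. By Lemma~\ref{l.two}, $\mathcal H$ is $k$-uniform, each edge arises from at most $k^2$ pairs $(x,g)$, and
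\[
\frac{N|D|}{2k^2}\le e(\mathcal H)\le N|D|,\qquad \Delta_1(\mathcal H)\le k|D|,\qquad \Delta_\ell(\mathcal H)\le k^2\quad(\ell\ge2).
\]
So the degree conditions of Theorem~\ref{t.containers} hold with $K=2k^4$. A set of at least $\delta N$ vertices contains at least
\[
\frac{(\gamma|D|-1)N}{k^2}\ge\frac{\gamma}{2k^2}\,e(\mathcal H)
\]
edges. Let $C_0$ be the resulting constant in Theorem~\ref{t.containers}, and put $\eta=1/(6\ln(8/\delta))$ and $C=C_0/\eta$.

There are no independent sets of size $t\ge\delta N$. We may therefore assume that $1\le t\le b:=\lfloor\delta N\rfloor$, and then $b\ge\delta N/2$. For $0\le j\le t$,
\[
\binom b{t-j}\le2^{-(t-j)}\binom{2b}{t-j}\le2^{-t}\Bigl(\frac{2t}b\Bigr)^j\binom{2b}t .
\]
Since $C_0\tau N\le\eta t$, Theorem~\ref{t.containers} bounds the number of independent sets of size $t$ by
\[
\sum_{j\le\eta t}\binom Nj\binom b{t-j}
\le2^{-t}\binom{2b}t\sum_{j\le\eta t}\frac{(4t/\delta)^j}{j!}
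\le2^{-t}\binom{2b}t\Bigl(\frac8\delta\Bigr)^{\eta t}e^{t/2}.
\]
The right-hand side equals $(e^{2/3}/2)^t\binom{2b}t$. As $e^{2/3}<2$ and $2b\le\lfloor\beta N\rfloor$, the theorem follows.
\end{proof}

\section{Random sparse results}\label{s.random}

We write $[G^d]_p$ for the random set which contains each element of $G^d$ independently with probability $p$.

\subsection{$1$-statement}

\begin{theorem}\label{t.one}
Let $\delta,\gamma\in(0,1)$. There is $C=C(k,\delta,\gamma)$ with the following property. Let $G$ be admissible for $F$, and let $D\subset G$ be $(\delta/(4e^2),\gamma)$-Varnavides with $|D|\ge2/\gamma$. If $p\ge C|D|^{-1/(k-1)}$, then $[G^d]_p$ is $(\delta,F)$-stable with probability at least
\[
1-e^{-\delta pN/2}-e^{-pN/8}.
\]
This tends to $1$ as $|G|\to\infty$.
\end{theorem}

\begin{proof}
Put $\beta=\delta/(2e^2)$ and $t=\lceil\delta pN/2\rceil$. For $C$ large enough, Theorem~\ref{t.count} applies. The expected number of $F$-free subsets of $[G^d]_p$ of size $t$ is then at most
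\[
\Bigl(\frac{e\beta Np}t\Bigr)^t\le e^{-t}.
\]
By Chernoff's inequality, $[G^d]_p$ has fewer than $pN/2$ elements with probability at most $e^{-pN/8}$. A set with at least $pN/2$ elements and no $F$-free subset of size $t$ is $(\delta,F)$-stable. Finally, $pN\ge C|G|^{1/2}$, because $k\ge3$.
\end{proof}

\begin{corollary}\label{c.all}
Theorem~\ref{t.intro2} holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.main} with density $\delta/(4e^2)$. The resulting set $D$ is also Varnavides for density $\delta/2$, with the same $\gamma$. For any fixed $C$ and all large $G$ we have
\[
|D|\ge2/\gamma\qquad\text{and}\qquad C|D|^{-1/(k-1)}\le|G|^{-1/(km^2)}.
\]
Both claims follow from Theorems~\ref{t.count} and~\ref{t.one}, with $c=1/(km^2)$.
\end{proof}

\subsection{$0$-statement}

The usual deletion argument works in every admissible group.

\begin{proposition}\label{p.zero}
Let $0<\delta<1$, and let $G$ run through groups admissible for $F$, with $|G|\to\infty$. If $p\le\frac{1-\delta}4|G|^{-1/(k-1)}$, then the probability that $[G^d]_p$ is $(\delta,F)$-stable tends to $0$.
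\end{proposition}

\begin{proof}
Let $Z$ count the pairs $(x,g)$ with $g\ne1$ whose configuration lies in $Y=[G^d]_p$. Then
\[
\E Z\le p^kN|G|\le\frac{1-\delta}4\,pN .
\]
By passing to subsequences, it is enough to treat the case where $pN$ is bounded and the case where $pN\to\infty$. In the first case $\E Z=O(N^{1-k}|G|)=o(1)$, so $Y$ itself is $F$-free with probability tending to $1$.

In the second case we use Lemma~\ref{l.two}. A configuration shares exactly one point with at most $k^2|G|$ configurations, and two or more points with at most $k^4$ of them. Hence
\[
\operatorname{Var}Z\le(k^2|G|p^{k-1}+k^4)\,\E Z=O(pN).
\]
By Chebyshev's inequality, with probability tending to $1$ we have $Z\le\frac{1-\delta}2pN$ and $|Y|\ge pN/2$. Deleting one point from each configuration then leaves an $F$-free subset of size at least $\delta|Y|$.
\end{proof}

\section{Families of examples}\label{s.examples}

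By Theorem~\ref{t.one}, the bound in Proposition~\ref{p.zero} has the right order whenever $G$ itself is a Varnavides set. It has the right exponent whenever there are Varnavides sets of size $|G|^{1-\varepsilon}$.

\subsection{Direct products and split extensions}

\begin{lemma}\label{l.finite}
For every finite group $K$ there is $r$ such that the uniform distribution on $K$ is $r$-reachable.
\end{lemma}

\begin{proof}
For a cyclic subgroup $C\le K$, let $\sigma_C$ be the uniform distribution on the generators of $C$. The supports of the $\sigma_C$ partition $K$. So these distributions form a basis of their real span $W$, and the uniform distribution on $K$ has strictly positive coordinates in this basis.

Given $C$, run the process of Definition~\ref{d.reach} as follows. Take $B_i=\{1\}$ if $h_{i-1}$ generates $C$, and $B_i=C$ otherwise. Let $\nu_{C,r}$ be the law of $h_r$. If $C$ is trivial, then $\nu_{C,r}=\sigma_C$. Otherwise, for $r\ge1$, it is a mixture of $\sigma_C$ and of the uniform distribution on the non-generators of $C$, the latter having weight $(1-\varphi(|C|)/|C|)^r$.

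Thus $\nu_{C,r}\in W$, and $\nu_{C,r}\to\sigma_C$ as $r\to\infty$. For large $r$ the $\nu_{C,r}$ are again a basis of $W$ in which the uniform distribution has positive coordinates. These coordinates sum to $1$, as one sees by comparing total masses. Choosing $C$ at random with these probabilities, and then running the process for $C$, gives exactly the uniform distribution.
\end{proof}

Because the uniform distribution is reached exactly, the number of steps does not grow when we take direct products.

\begin{theorem}[The V-property]\label{t.V}
Let $G=A_1\cdots A_sH$, where $H$ is a direct product of groups of order at most $s$, and each $A_i$ is an abelian subgroup normalized by $A_{i+1},\dots,A_s$ and $H$. For every $0<\delta<1$, the set $G$ is $(\delta,\gamma)$-Varnavides with $\gamma=\gamma(k,\delta,s)>0$.

Moreover, there is $C=C(k,\delta,s)$ such that, for groups of this form which are admissible for $F$,
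\[
\lim_{|G|\to\infty}\mathbb P\bigl([G^d]_p\text{ is $(\delta,F)$-stable}\bigr)=
\begin{cases}
1&\text{if }p\ge C|G|^{-1/(k-1)},\\[2pt]
0&\text{if }p\le\frac{1-\delta}4|G|^{-1/(k-1)}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Choose $r=r(s)$ for which Lemma~\ref{l.finite} holds for all groups of order at most $s$. Run the corresponding processes independently in the direct factors of $H$. At each step, the product of the chosen subgroups is abelian and is normalized by the current element. Hence the uniform distribution on $H$ is $r$-reachable.

Put $G_{s+1}=H$ and $G_i=A_iG_{i+1}$. By the hypothesis, $G_i$ is a subgroup in which $A_i$ is normal. If $h$ is uniform in $G_{i+1}$, then a uniform element of $A_ih$ is uniform in $G_i$. So the uniform distribution on $G=G_1$ is $(r+s)$-reachable, and Proposition~\ref{p.reach} gives the first claim. The second follows from Theorem~\ref{t.one} and Proposition~\ref{p.zero}.
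\end{proof}

The theorem covers the powers $K^n$ of any fixed finite group $K$, all semidirect products of two abelian groups, and the triangular groups of fixed dimension over all finite commutative rings. In view of Remark~\ref{r.solymosi}, it answers the question of \cite{Aus,RSV} for each of these families.

\subsection{Simple groups and unitriangular groups}

\begin{theorem}\label{t.exponent}
Let $G$ range over the non-abelian finite simple groups and the groups $U_n(q)$ of upper unitriangular $n\times n$ matrices over $\F_q$. For all $\delta,\varepsilon\in(0,1)$ there is $\gamma>0$ such that every sufficiently large such $G$ has a $(\delta,\gamma)$-Varnavides set of size at least $|G|^{1-\varepsilon}$. Consequently, for those $G$ which are admissible for $F$, the threshold for $(\delta,F)$-stability is $|G|^{-1/(k-1)+o(1)}$.
\end{theorem}

\begin{proof}
For simple groups, Proposition~\ref{p.block} and Lemma~\ref{l.powers} give a Varnavides set of size at least $w_{m!}(G)/m$. By Theorem~\ref{t.larsen}, this exceeds $|G|^{1-\varepsilon}$ when $G$ is large.

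For $G=U_n(q)$, let $s=\lceil1/\varepsilon\rceil$, and split $[1,n]$ into $s$ intervals, possibly empty, of length at most $\lceil n/s\rceil$. Let $D$ be the subgroup of matrices whose diagonal blocks are identity matrices. The number of positions above the diagonal which lie in diagonal blocks is at most
\[
\frac n2\bigl(\lceil n/s\rceil-1\bigr)\le\frac1s\binom n2,
\]
so $|D|\ge|G|^{1-1/s}$. Let $A_i\le D$ consist of the matrices which agree with the identity outside the $i$-th block row. Then $A_i$ is abelian, it is normalized by $A_j$ for $j>i$, and $D=A_1\cdots A_s$. As in the proof of Theorem~\ref{t.V}, the uniform distribution on $D$ is $s$-reachable, and Proposition~\ref{p.reach} applies.

The last claim follows from Theorem~\ref{t.one} and Proposition~\ref{p.zero}.
\end{proof}

\section{Further research}\label{s.further}

We do not know whether every finite group has Varnavides sets of size $|G|^{1-\varepsilon}$ with $\gamma=\gamma(k,\delta,\varepsilon)$. This would give the threshold $|G|^{-1/(k-1)+o(1)}$ in all admissible groups.

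Commuting sequences alone cannot give an exponent independent of $\delta$, as Ol'shanskii's construction \cite{Ols} shows. Fix $r\ge2$, and choose $t=\lfloor2n/(r-1)\rfloor+1$ alternating forms on $\F_3^n$ independently at random. The expected number of $r$-dimensional subspaces on which they all vanish is at most $3^{rn-t\binom r2}<1$. Fix a choice with no such subspace, and let $G$ be the central extension of $\F_3^n$ by $Z=\F_3^t$ whose commutator map is given by these forms. Every commuting sequence in $G$ spans a space of dimension at most $r-1$ modulo $Z$. By Olson's theorem \cite{Olson}, any $2r-1$ vectors in $\F_3^{r-1}$ have a nonempty subsum equal to zero. So $Z$ is $m$-blocking for $m=2r-1$, and
\[
\kappa_m(G)\le3^t\le3|G|^{4/(m-1)}.
\]
Groups of class two and small exponent are therefore the natural next case. It would also be of interest to find good bounds for the constants, which here come from the density Hales--Jewett Theorem and from a removal lemma.

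\end{document}
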